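\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{rmk}{Remark}
\newtheorem{exmp}{Example}
\def\E{\mathsf{E}}
\def\P{\mathsf{P}}
\def\Cov{\mathsf{Cov}}
\def\Var{\mathsf{Var}}
\def\R{\mathbb{R}}
\def\x{\mathbf{x}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cW{\mathcal{W}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}

\begin{document}
\title{High-dimensional Simultaneous Inference for Dependent Data\\ with Root-$n$ Coverage Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simultaneous confidence intervals for the mean of a high-dimensional time series are usually calibrated by a bootstrap. Under polynomially decaying dependence, however, the distribution that the bootstrap targets cannot be estimated at the rate $n^{-1/2}$, and the known bounds on the coverage error are much larger still. We determine when root-$n$ coverage accuracy is nevertheless possible. Suppose that the tail sums of the functional dependence measure decay with exponent $\alpha>0$ and that moments grow at most polynomially in their order. We show that ranking the sample mean among a few cosine transforms of the data gives intervals of asymptotically oracle width, with coverage error $n^{-\min(\alpha,1/2)}$ up to powers of $\log(pn)$, where $p$ is the dimension. The procedure does not use $\alpha$, and the long-run covariance matrix may be singular. No procedure of oracle width has uniform error $o(n^{-\alpha})$. Thus, up to logarithms, root-$n$ accuracy is attainable if and only if $\alpha\ge1/2$, and $n^{-\alpha}$ is the exact rate below this threshold. The proof rests on a Gaussian approximation for differences of maxima of nonlinear functions of independent variables, which needs no condition on the covariance.

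\medskip\noindent
MSC2020 Subject Classification: Primary 62M10; Secondary 60F05, 62F25.
\end{abstract}

\section{Introduction}
Inference on many parameters at once is now a routine part of time series analysis. Consider stationary observations $\x_1,\dots,\x_n\in\R^p$ with mean $\mu$ and sample mean $\bar\x$, and a confidence region
\begin{equation}\label{region}
\hat{\mathcal C}=\{m\in\R^p:\ \sqrt n\,|\bar\x-m|_\infty\le\hat c\},
\end{equation}
where $p$ may be much larger than $n$. The difficulty is to choose the critical value $\hat c$ so that the coverage probability is close to its nominal level.

For independent data, this problem has been studied intensively since Chernozhukov, Chetverikov and Kato (2013). Recently, Gao and Zhang (2026) obtained a Gaussian approximation at the rate $n^{-1/3}$ without restrictions on the covariance, and Lopes and Masini (2026) and Chernozhukov et al.\ (2026) reached $n^{-1/2}$, up to logarithms. Much less is known for dependent data. Zhang and Wu (2017) and Zhang and Cheng (2018) established Gaussian approximations under functional dependence. For dependence exponent $\alpha$, the best general rate we know is that of Chang, Chen and Wu (2024),
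\begin{equation}\label{ccw}
n^{-\alpha/\min(3+9\alpha,\,12+6\alpha)},
\end{equation}
which never reaches $n^{-1/6}$. Their bootstrap incurs a further error from estimating the long-run covariance. Bong, Kuchibhotla and Rinaldo (2023) obtained nearly root-$n$ rates for $m$-dependent data under eigenvalue conditions. For scalar series, Jirak (2026) showed that the exponent $1/2$ is sharp for the Berry--Esseen theorem.

A better central limit theorem alone would not give root-$n$ coverage, because the sampling distribution cannot be estimated faster than $n^{-\alpha/(2\alpha+1)}$. To our knowledge, it has remained open whether root-$n$ coverage accuracy is possible in high dimensions under polynomially decaying dependence. We show that it is, up to logarithms, exactly when $\alpha\ge1/2$.

Our critical value is an order statistic of the maxima of a few cosine transforms. In fixed dimension, calibration by such transforms is familiar; see M\"uller (2007) and Subba Rao (2018), and see Jansson (2004) for the accuracy gained by leaving the long-run variance inconsistently estimated. Ranking a statistic among its replicates goes back to Dwass (1957). What is new here is the analysis in high dimensions. It starts from the method of Han and Tsay (2017), who controlled high-dimensional sums through dependence-adjusted norms in their study of the Lasso. We apply those norms to the interaction between adjacent blocks of innovations, which is much smaller than the sum itself.

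Section 2 introduces the dependence measures. Section 3 gives the upper and lower bounds on the coverage error, and Section 4 presents the Gaussian approximation. All proofs are in the Supplementary Material that follows.

We use the following notation. The $\ell_q$ norm of a vector is $|\cdot|_q$, the Frobenius norm is $|\cdot|_F$, and $\|\xi\|_q=(\E|\xi|^q)^{1/q}$. Matrices are ordered as quadratic forms, and $|v|_\Sigma^2=v^T\Sigma v$. The standard Gaussian measure and density on $\R^d$ are $\gamma_d$ and $\varphi_d$. Positive constants $C,c$ are absolute unless a subscript indicates otherwise. Throughout, $n\ge8$ and $L=\log(pn)$.

\section{Dependence in High-Dimensional Time Series}
Let $\varepsilon_i$, $i\in\mathbb Z$, be i.i.d.\ random elements, let $\mathcal F_i=(\dots,\varepsilon_{i-1},\varepsilon_i)$, and suppose that
\[
\x_i=(x_{i1},\dots,x_{ip})^T=g(\mathcal F_i).
\]
Let $\x_i^*$ be obtained by replacing $\varepsilon_0$ with an independent copy. The functional dependence measure of Wu (2005) and its tail sums are
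\[
\theta_{i,q,j}=\|x_{ij}-x^*_{ij}\|_q,\qquad \Theta_{m,q,j}=\sum_{i\ge m}\theta_{i,q,j}.
\]
As in Wu and Wu (2016), Zhang and Wu (2017) and Han and Tsay (2017), define the dependence-adjusted norms
\[
\Psi_{q,\alpha}=\max_j\sup_{m\ge0}(m+1)^\alpha\Theta_{m,q,j},\qquad
\||\x_\cdot|_\infty\|_{q,\alpha}=\sup_{m\ge0}(m+1)^\alpha\sum_{i\ge m}\big\||\x_i-\x_i^*|_\infty\big\|_q .
\]
The effect of the dependence is described by
\[
r_n(\alpha)=\Big(\frac1n\sum_{m=1}^nm^{-2\alpha}\Big)^{1/2}.
\]
This is of order $n^{-\alpha}$ for $\alpha<1/2$, $\sqrt{\log n/n}$ for $\alpha=1/2$, and $n^{-1/2}$ for $\alpha>1/2$.

\begin{exmp}
Let $x_{ij}=f_j(\sum_{l\ge0}a_{l,j}^T\varepsilon_{i-l})$, where each $f_j$ is $1$-Lipschitz, the $\varepsilon_i$ are standard Gaussian vectors, and $|a_{l,j}|_2\le(l+1)^{-1-\alpha}$. Then $\theta_{l,q,j}\le\sqrt{2q}\,(l+1)^{-1-\alpha}$. Hence $\Psi_{q,\alpha}\le C_\alpha\sqrt q$ for every $q\ge2$ and every $p$.
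\end{exmp}

\section{Accuracy of the Confidence Region}
Let $\Omega=\sum_{i\in\mathbb Z}\Cov(\x_0,\x_i)$ be the long-run covariance matrix. We restrict only its diagonal.

\begin{assumption}\label{as}
For some $\sigma>0$, $\Omega_{jj}\ge\sigma^2$ for all $j$.
\end{assumption}

Fix integers $1\le k<K\le n$. The nominal coverage is $1-a$, where $a=k/K$. Put $c_{0t}=1$ and $c_{it}=\sqrt2\cos\{\pi i(t-1/2)/n\}$ for $1\le i<K$, and define
\[
T_i=n^{-1/2}\sum_{t=1}^nc_{it}(\x_t-\mu),\qquad 0\le i<K.
\]
The weights satisfy $n^{-1}\sum_tc_{it}c_{lt}=\mathbf 1\{i=l\}$. In particular, $T_1,\dots,T_{K-1}$ do not depend on $\mu$. In (\ref{region}), take
\[
\hat c=\text{the $k$th largest of }|T_1|_\infty,\dots,|T_{K-1}|_\infty .
\]
Let $F$ be the distribution function of the maximum norm of a $N(0,\Omega)$ vector. An oracle who knew $\Omega$ would use the critical value $F^{-1}(1-a)$.

\begin{theorem}\label{upper}
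Suppose Assumption \ref{as} holds, and let $\alpha>0$. Then
\begin{equation}\label{main}
\big|\P(\mu\in\hat{\mathcal C})-(1-a)\big|\le e_n,\qquad
\E\big|F(\hat c)-(1-a)\big|\le K^{-1/2}+e_n,
\end{equation}
with either of the following choices of $e_n$.

(i) If $\Psi_{L,\alpha}<\infty$, then $e_n=C\sigma^{-1}\Psi_{L,\alpha}\,r_n(\alpha)\,(KL\log n)^7$.

(ii) If $\||\x_\cdot|_\infty\|_{q,\alpha}<\infty$ for some $q>2$, then
\[
e_n=C_{q,\alpha}\Big\{\sigma^{-1}\||\x_\cdot|_\infty\|_{q,\alpha}\,n^{-\min(\alpha,\,1/2-1/q)}(KL\log n)^7\Big\}^{q/(q+1)}.
\]
\end{theorem}

\begin{rmk}
Suppose $\sigma\asymp1$ and $\Psi_{q,\alpha}=O(q^\nu)$, which is the moment condition behind (\ref{ccw}). Fix a rational $a$ and take $K\asymp\log n$. The coverage error is then $n^{-\min(\alpha,1/2)}$ times a power of $L$. The second bound in (\ref{main}) says that $\hat c$ is asymptotically the oracle quantile. The choice of $K$ requires no knowledge of the dependence.
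\end{rmk}

The next theorem shows that the exponent cannot be improved for $\alpha\le1/2$. Let $\mathcal M_\alpha$ be the class of processes satisfying Assumption \ref{as} with $\sigma=1$, and $\Psi_{q,\alpha}\le3\sqrt q$ for all $q\ge2$. It is enough to treat $p=1$, since a coordinate may be repeated.

Some restriction on width is necessary, because a set that equals $\R$ with probability $1-a$ and is otherwise empty has exact coverage. Let $z$ be the $(1-a/2)$ standard normal quantile, and let $\P_0$ be the law of i.i.d.\ $N(0,1)$ data. Call a sequence of possibly randomized confidence sets $\mathcal C_n$ \emph{efficient} if
\[
\P_0\big(\{0\in\mathcal C_n\}\,\triangle\,\{\sqrt n|\bar x|\le z\}\big)\to0 .
\]
This holds for any interval centered at $\bar x$ whose width is asymptotic in probability to the oracle width. In particular, it holds for (\ref{region}) with $K\asymp\log n$.

\begin{theorem}\label{lower}
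Let $p=1$, $\alpha>0$ and $0<a<1$.

(i) Every efficient sequence of confidence sets satisfies
\[
\liminf_{n\to\infty}\ n^{\alpha}\sup_{\P\in\mathcal M_\alpha}\big|\P(\mu\in\mathcal C_n)-(1-a)\big|\ \ge\ z\varphi_1(z)/2 .
\]

(ii) For large $n$, every estimator $\hat F$ based on $x_1,\dots,x_n$ satisfies
\[
\sup_{\P\in\mathcal M_\alpha}\E\sup_t\big|\hat F(t)-\P(\sqrt n|\bar x-\mu|\le t)\big|\ge c\,n^{-\alpha/(2\alpha+1)} .
\]
\end{theorem}

\begin{rmk}
Part (ii) is a version of the classical lower bound for spectral density estimation (Samarov, 1977). Since $\alpha/(2\alpha+1)<\min(\alpha,1/2)$ for every $\alpha>0$, the coverage of (\ref{region}) is more accurate than any estimate of the sampling distribution can be.
\end{rmk}

\begin{rmk}
The powers of $K$ and $L$ are not optimized. When $\log p$ is a power of $n$, earlier bounds may remain informative in a larger range of $p$. We do not claim that the rate in Theorem \ref{upper}(ii) is sharp, or that rates faster than $n^{-1/2}$ are impossible when $\alpha>1/2$.
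\end{rmk}

\section{Gaussian Approximation for Differences of Maxima}
Because $\hat c$ is random, the event $\{\mu\in\hat{\mathcal C}\}$ is not a rectangle in the $T_i$. It is described by a difference of two maxima of linear forms, and we now approximate such differences.

In this section $n$ is a power of two and $\xi_1,\dots,\xi_n$ are independent random elements. Let $W=W(\xi_1,\dots,\xi_n)\in\R^p$ be centered and square integrable. For a dyadic interval $I\subseteq\{1,\dots,n\}$, let $I'$ and $I''$ be its left and right halves, and define
\[
S_I=\E(W\mid\xi_i,\ i\in I),\qquad V_I=S_{I'}+S_{I''},\qquad Y_I=S_I-V_I,
\]
with $V_I=0$ if $I$ is a singleton. Then $W=\sum_IY_I$. Put
\[
\Lambda(\delta)=\delta^{-2}\sum_I\E\big[|Y_I|_\infty^2\mathbf 1\{|Y_I|_\infty>\delta\}\big].
\]
For $b\in\R^p$ and a nonempty proper subset $A$ of $\{1,\dots,p\}$, let
\[
D(w)=\max_{j\in A}(w_j-b_j)-\max_{j\notin A}(w_j-b_j).
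\]

\begin{theorem}\label{gauss}
Let $Z\sim N(0,\Cov\,W)$ and $\delta>0$. With $\epsilon=C\delta L^{9/2}\log^6n$ and $\rho=C\{\Lambda(\delta)+1/n\}$, for all real $t$,
\[
\P\{D(Z)>t+\epsilon\}-\rho\ \le\ \P\{D(W)>t\}\ \le\ \P\{D(Z)>t-\epsilon\}+\rho .
\]
\end{theorem}

The theorem also sharpens (\ref{ccw}) for rectangles, without stationarity.

\begin{corollary}\label{rect}
Let $\x_i=g_i(\mathcal F_i)$ be centered, and define $\theta_{i,q,j}$ as the supremum over $t$ of the change in $x_{tj}$, in $q$-norm, caused by resampling $\varepsilon_{t-i}$. If $\Var(\sqrt n\,\bar x_j)\ge\sigma^2$ for all $j$, and $Z\sim N(0,n\Cov\,\bar\x)$, then for every $n\ge8$ and every rectangle $R$,
\[
|\P(\sqrt n\,\bar\x\in R)-\P(Z\in R)|\le C\sigma^{-1}\Psi_{L,\alpha}\,r_n(\alpha)\,L^{11/2}\log^6n .
\]
\end{corollary}

\begin{rmk}
The proof of Theorem \ref{gauss} replaces the $Y_I$ by Gaussian vectors one at a time. A slight inflation of the Gaussian variance makes the replacement errors summable, and polynomial extrapolation then removes the inflation. Several ingredients have precedents. Chernozhukov et al.\ (2026) use log-concavity of products of logistic weights for independent sums. Hierarchical splitting with small interaction terms appears in Tsirelson (2008). Lemma \ref{facet} is a relative version of the bounds on the Gaussian surface area and total convex influence of polytopes in Nazarov (2003) and De, Nadimpalli and Servedio (2023). Markov's polynomial inequality is used in a similar spirit by Chen et al.\ (2024).
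\end{rmk}

\section*{Supplementary Material}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{S\arabic{subsection}}

Write $P_Bf(x)=\E f(x+G)$ with $G\sim N(0,B)$, and $\Delta_Bf=\mathrm{tr}(B\nabla^2f)$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $0\le f\le1$ and $u=P_{s^2I}f>0$, then $s|\nabla\log u|_2\le\sqrt{2\log(1/u)}$. This follows from Jensen's inequality for exponential moments under the tilted Gaussian law. Hence $\sqrt{2\log(1/u)}$ is $1/s$-Lipschitz.
\item[(F2)] Marginals of log-concave functions are log-concave (Pr\'ekopa). Consequently $P_B$ preserves log-concavity, and a law with a log-concave density relative to $\gamma_d$ has covariance at most $I$.
\item[(F3)] A log-concave density on $\R$ with standard deviation $v$ is at most $1/v$, and is at least $1/(8v)$ at its mean (Lov\'asz and Vempala, 2007, Lemma 5.5).
\item[(F4)] We have $\gamma_d(E)\,\gamma_d\{\mathrm{dist}(\cdot,E)\ge t\}\le e^{-t^2/4}$ (Maurey, 1991). For Lipschitz $f$, the Gaussian Cheeger inequality gives $\int|f-\int f\,d\gamma_d|\,d\gamma_d\le C\int|\nabla f|_2\,d\gamma_d$.
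\item[(F5)] If $Z$ is Gaussian in $\R^p$ with all variances at least $\sigma^2$, then $\max_j(Z_j-b_j)$ lies in any given interval of length $\epsilon$ with probability at most $C\epsilon\sqrt{\log(ep)}/\sigma$ (Nazarov, 2003; Chernozhukov, Chetverikov and Kato, 2017, Lemma A.1).
\item[(F6)] For $q\ge2$, real martingale differences satisfy $\|\sum d_i\|_q^2\le q\sum\|d_i\|_q^2$. Those in $\R^p$ satisfy $\||\sum d_i|_\infty\|_q^2\le C_q\log(ep)\sum\||d_i|_\infty\|_q^2$ (Pinelis, 1994, Theorem 4.1, applied in $\ell_{2\vee\log p}$).
\end{enumerate}

\subsection{Dilations of polyhedra}
Let $\cK\subset\R^d$ be a convex polyhedron with at most $M$ facets and with $\gamma=\gamma_d(\cK)>0$. Let $\bar z$ be its Gaussian barycenter, so that $|\bar z|_2^2\le2\log(1/\gamma)$ by (F1). The facet $F_j$ lies in $\{a_j^Tz=b_j\}$, where $a_j$ is the outer unit normal. Put
\[
s_j=\int_{F_j}\varphi_d\le\varphi_1(b_j),\qquad d_j=b_j-a_j^T\bar z>0,\qquad S=\sum_jd_js_j .
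\]

\begin{lemma}\label{facet}
$S\le C\gamma\log^3(eM/\gamma)$.
\end{lemma}

\begin{proof}
Put $\ell=\ell_0+\log(M/\gamma)$ and $s=1/(800e\ell)$, where the absolute constant $\ell_0$ is large. In particular, $s\ge e^{-\ell}$. Write a standard Gaussian vector as $z=y+s\zeta$, with independent $y\sim N(0,(1-s^2)I)$ and $\zeta\sim N(0,I)$. Let $u(y)$, $s_j(y)$ and $d_j(y)$ be the analogues of $\gamma$, $s_j$ and $d_j$ for the law $N(y,s^2I)$. Its barycenter on $\cK$ is $y+s^2\nabla u/u$, so the divergence theorem gives
\[
\sum_jd_j(y)s_j(y)=s^2\big(|\nabla u|_2^2/u-\Delta u\big)(y).
\]
The same identity for $N(0,I)$ shows that $-\E\Delta u(y)=-\int_\cK\Delta\varphi_d\le S$. By (F1) and Jensen's inequality, $s^2\E(|\nabla u|_2^2/u)\le2\gamma\log(1/\gamma)$. Thus
\begin{equation}\label{up}
\sum_j\E\,d_j(y)s_j(y)\le s^2S+2\ell\gamma .
\end{equation}

For a lower bound, fix $j$. For $r\ge0$, let $f(y,r)$ be $\sqrt{2\pi}\,s$ times the integral of the $N(y,s^2I)$ density over $\cK\cap\{a_j^Tz=b_j-r\}$. Then $f\le1$, $f$ is log-concave in $(y,r)$, and $f(y,0)=\sqrt{2\pi}\,s\,s_j(y)$. Moreover, $f$ is the product of $\exp\{-(a_j^Ty-b_j+r)^2/(2s^2)\}$ and a Gaussian probability in the orthogonal variables. Hence, by (F1), $\sqrt{2\log(1/f)}$ is $1/s$-Lipschitz in $y$ unless $f(\cdot,r)\equiv0$.

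Given $z\in\cK$, the slack $b_j-a_j^Tz$ is log-concave with mean $d_j$ and variance at most one. By (F3), $\E f(y,d_j)\ge s\gamma/4\ge2e^{-3\ell}$. Therefore $E=\{f(\cdot,d_j)\ge e^{-3\ell}\}$ has probability at least $e^{-3\ell}$. Call $y$ good if $\mathrm{dist}(y,E)<6\sqrt\ell$ and $f(y,0)\ge e^{-6\ell}$. By (F4), the other values of $y$ contribute at most $e^{-5\ell}$ to $s_j=\E s_j(y)$.

For good $y$, choose $y'\in E$ within distance $6\sqrt\ell$. Log-concavity gives $f((1-s)y+sy',sd_j)\ge e^{-6\ell}$. The Lipschitz bound then gives $f(y,sd_j)\ge e^{-50\ell}$. Let $f^*=\sup_rf(y,r)\le1$, and choose $r^*$ with $f(y,r^*)\ge f^*/2$. One of the points $0$ and $sd_j$ is at distance at least $sd_j/2$ from $r^*$. On a fraction $1/(50\ell)$ of the segment joining it to $r^*$, log-concavity gives $f(y,\cdot)\ge f^*/(2e)$. Since $d_j(y)$ is the mean of the density proportional to $f(y,\cdot)$ on $[0,\infty)$,
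\[
d_j(y)\ge\frac{\int f(y,r)\,dr}{2f^*}\ge\frac{sd_j}{400e\ell}=2s^2d_j .
\]
Now sum over the facets with $|b_j|\le4\sqrt\ell$. Because $d_j\le|b_j|+\sqrt{2\ell}$ and $s_j\le\varphi_1(b_j)$, the remaining facets and the bad values of $y$ together account for at most $Me^{-\ell}\le\gamma$ of $S$. So the left side of (\ref{up}) is at least $2s^2(S-\gamma)$, and $S\le2\gamma+2\ell\gamma/s^2$.
\end{proof}

\begin{lemma}\label{dilate}
Let $U$ be a union of at most $M$ disjoint polyhedra, each with at most $M$ facets. For $N\ge1$ and $t\ge1$,
\[
\Big|\frac{d^N}{dt^N}\gamma_d(t^{-1/2}U)\Big|\le\{CN^3\log^3(eM)\}^N .
\]
\end{lemma}

\begin{proof}
Put $\ell=2N\log(eM)$ and $\lambda=C_0\ell^{3/2}$, with $C_0$ large. Consider operators $\cD=\partial_{y_1}\cdots\partial_{y_k}\Delta^i$ with $|y_l|_2\le1$, of order $m=k+2i\le2N$. We prove by induction on $m$ that, in every dimension and for every $\cK$ as above,
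\begin{equation}\label{ind}
\Big|\int_\cK\cD\varphi_d\Big|\le\lambda^m\gamma^{1-m/\ell}.
\end{equation}
If $i=0$, then $\cD\varphi_d(z)=(-1)^m\varphi_d(z)\,\E\prod_ly_l^T(z+\sqrt{-1}\,z')$, with $z'$ standard Gaussian. H\"older's inequality gives (\ref{ind}) with $2\sqrt\ell$ in place of $\lambda$.

It remains to treat $\Delta\cD$, where $\cD$ has order $m\le2N-2$. The identity $\Delta\cD\varphi_d=-\mathrm{div}(z\,\cD\varphi_d)-m\cD\varphi_d$ gives
\begin{equation}\label{rec}
\int_\cK\Delta\cD\varphi_d=-\sum_jd_j\int_{F_j}\cD\varphi_d-\int_\cK(\partial_{\bar z}+m)\cD\varphi_d .
\end{equation}
We have $1+|\bar z|_2\le C\sqrt\ell\,\gamma^{-1/\ell}$ and, by Lemma \ref{facet}, $S\le C\ell^3\gamma^{1-1/\ell}$. By induction, the last integral in (\ref{rec}) is at most $C\sqrt\ell\,\lambda^{m+1}\gamma^{1-(m+2)/\ell}$ in absolute value.

On $F_j$, split each derivative into its normal and tangential parts. Apply $|\varphi_1^{(l)}(b)|\le(|b|+\sqrt l)^l\varphi_1(b)$ to the former and the induction hypothesis to the latter. This gives
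\[
\Big|\int_{F_j}\cD\varphi_d\Big|\le\varphi_1(b_j)(\lambda+|b_j|+\sqrt m)^m\Big\{\frac{s_j}{\varphi_1(b_j)}\Big\}^{1-m/\ell}
\le e\lambda^ms_j^{1-m/\ell}\{e^{|b_j|}\varphi_1(b_j)\}^{m/\ell}.
\]
Also, $\sum_jd_je^{|b_j|}\varphi_1(b_j)\le CM(1+|\bar z|_2)$ and $M^{m/\ell}\le e$. By H\"older's inequality, the sum in (\ref{rec}) is at most $C\ell^3\lambda^m\gamma^{1-(m+1)/\ell}$ in absolute value. This proves (\ref{ind}) when $C_0$ is large.

By the heat equation, the derivative in the lemma equals $(2t)^{-N}\int_{t^{-1/2}U}\Delta^N\varphi_d$. Sum (\ref{ind}) over the pieces of $t^{-1/2}U$. Their measures sum to at most one, so the powers of these measures sum to at most $M^{2N/\ell}\le e$.
\end{proof}

\subsection{Affine approximation of log-concave functions}
For a smooth positive log-concave function $u$ and a matrix $\Sigma\ge0$, define
\[
\cN_\Sigma(u)=2|\nabla u|_\Sigma^2/u-\Delta_\Sigma u=u\big(|\nabla\log u|_\Sigma^2-\Delta_\Sigma\log u\big).
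\]
The second expression shows that $\cN_\Sigma(u)\ge|\Delta_\Sigma u|$ and that $\cN_\Sigma(u)$ increases with $\Sigma$. The first expression and the Cauchy--Schwarz inequality give
\begin{equation}\label{convex}
\cN_\Sigma(P_Bu)\le P_B\cN_\Sigma(u).
\end{equation}

\begin{lemma}\label{affine}
Let $u$ be as above, with $|\nabla\log u|_1\le\lambda$. Let $U$ be centered with covariance $\Sigma$, and suppose that $\E e^{v^TU}\le\exp(|v|_\Sigma^2)$ whenever $|v|_1\le\lambda$. For $\Sigma\le\tilde\Sigma\le2\Sigma$, put
\[
\bar u=P_{\tilde\Sigma}u(0),\qquad Q=\cN_\Sigma(P_{\tilde\Sigma}u)(0)+|\E u(U)-\bar u|.
\]
There is an affine function $l$ such that $\|l(U)\|_2\le2\bar u$ and
\[
\E|u(U)-l(U)|+\E\big(\sqrt{u(U)}-\sqrt{\bar u}\big)^2\le CQ .
\]
\end{lemma}

\begin{proof}
Write $\tilde\Sigma=RR^T$ and $\psi(z)=-\log u(Rz)$. Let the law $d\nu=\bar u^{-1}e^{-\psi}d\gamma_p$ have mean $\bar z$ and covariance $I-H$. Then $H\ge0$ by (F2), and
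\[
\kappa:=|\bar z|_2^2+\mathrm{tr}H=\cN_{\tilde\Sigma}(P_{\tilde\Sigma}u)(0)/\bar u\le2Q/\bar u .
\]
If $\kappa$ exceeds a small absolute constant, then $\bar u\le CQ$ and we take $l=0$. Suppose from now on that it does not.

Put $v=\nabla\log u(R\bar z)$, $\tilde v=R^Tv$, and $\chi(z)=\psi(z)-\psi(\bar z)+\tilde v^T(z-\bar z)$. The function $\chi$ is convex and nonnegative, and it vanishes at $\bar z$. Integration by parts gives
\[
\E_\nu\nabla\chi=\tilde v-\bar z,\qquad \E_\nu\{\nabla\chi(z)^T(z-\bar z)\}=\mathrm{tr}H\le\kappa .
\]
By convexity, $\E_\nu\chi\le\kappa$. For independent $z,z'\sim\nu$, the variable $\nabla\chi(z)^T(z-z')$ has mean at most $\kappa$ and is at least $-\chi(z')$. Its absolute mean is therefore at most $3\kappa$. Given $z$, it is log-concave with variance at least $|\nabla\chi(z)|_2^2/2$, so (F3) bounds its conditional absolute mean below by $|\nabla\chi(z)|_2/6$. Consequently,
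\[
\E_\nu|\nabla\chi|_2\le18\kappa,\qquad |v|_\Sigma^2\le|\tilde v|_2^2\le C\kappa .
\]

Let $\E'$ denote expectation under $N(\tilde v,I)$, and put $\omega=\E'e^{-\chi}$. The density of $\nu$ relative to this law is $e^{-\chi}/\omega$. By (F4), $\E'|e^{-\chi}-\omega|\le C\kappa\omega$. Hence
\[
1-\kappa\le\E_\nu e^{-\chi}=\omega+\omega^{-1}\E'\{e^{-\chi}(e^{-\chi}-\omega)\}\le\omega+C\kappa .
\]
Since $\bar u=\omega\,u(R\bar z)\exp(|\tilde v|_2^2/2-\tilde v^T\bar z)$, the tangent inequality for $\log u$ at $R\bar z$ yields
\[
u(x)\le(1+C\kappa)\,\bar u\,e^{v^Tx}\qquad\text{for all }x\in\R^p.
\]
Take $l(x)=\bar u(1+v^Tx)$. Then $\|l(U)\|_2\le2\bar u$, and
\[
\E\{u(U)-l(U)\}_+\le\bar u\,\E\{(1+C\kappa)e^{v^TU}-1-v^TU\}\le C\kappa\bar u.
\]
As $\E l(U)=\bar u$, this gives $\E|u(U)-l(U)|\le CQ$. Finally,
\[
(\sqrt u-\sqrt{\bar u})^2\le\min\{|u-\bar u|,(u-\bar u)^2/\bar u\}\le2|u-l|+4(l-\bar u)^2/\bar u,
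\]
and the last term has mean $4\bar u|v|_\Sigma^2\le CQ$.
\end{proof}

\subsection{Proof of Theorem \ref{gauss}}
Let $h=1+\log_2n$ be the number of generations of dyadic intervals. Denote by $\Pi_I$ the operator $W\mapsto Y_I$, extended by $\Pi_I1=0$. It projects onto those Hoeffding components whose smallest enclosing dyadic interval is $I$. The $\Pi_I$ are thus mutually orthogonal, and each is a signed sum of at most four conditional expectations. In particular, with $C_I=\Cov\,Y_I$ and $\Sigma_I=\Cov\,S_I$,
\[
\Sigma_I=\sum_{J\subseteq I}C_J,\qquad \E V_IY_I^T=0 .
\]

Until Step 5, assume that $|Y_I|_\infty\le\delta$ for all $I$. Take independent $G_I\sim N(0,C_I)$, and put
\[
U_{I,\vartheta}=V_I+Y_I\cos\vartheta+G_I\sin\vartheta,\qquad \dot U_{I,\vartheta}=\partial_\vartheta U_{I,\vartheta}.
\]
The vector $U_{I,\vartheta}$ has covariance $\Sigma_I$. A direct calculation gives
\begin{equation}\label{orth}
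\E\{l(U_{I,\vartheta})\,\dot U_{I,\vartheta}\}=0\qquad\text{for every affine function }l .
\end{equation}

\begin{lemma}\label{mgf}
If $\kappa:=\delta|v|_1\le1/(10h)$, then $\E\exp(v^TU_{I,\vartheta})\le\exp(|v|_{\Sigma_I}^2)$.
\end{lemma}

\begin{proof}
Let $V$ and $Y$ be centered, uncorrelated real variables with $|Y|\le\kappa$ and $\E e^V\le e^{\Var V}$. We claim that
\[
\log\E e^{V+Y}\le\log\E e^V+\tfrac12\E Y^2+5\kappa\Var(V+Y).
\]
This is immediate if $\Var V\ge1$. Otherwise $\E(e^V-1-V)\le2\Var V$, and
\begin{align*}
\E e^{V+Y}-\E e^V&=\E(1+V)(e^Y-1-Y)+\E(e^V-1-V)(e^Y-1)\\
&\le(\tfrac12+\kappa)(\E Y^2+\kappa\E|VY|)+4\kappa\Var V .
\end{align*}
The claim follows because $\E e^V\ge1$. Since $S_{I'}$ and $S_{I''}$ are independent, induction gives $\log\E\exp(v^TS_I)\le(\frac12+5g\kappa)|v|_{\Sigma_I}^2$ when $|I|=2^{g-1}$. The same last step applies with $Y_I\cos\vartheta$ in place of $Y_I$, and the independent Gaussian term contributes half its variance.
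\end{proof}

\noindent\textbf{Step 1: Test functions and the interpolation.}
Choose a small constant $c_1$, and then a small constant $c_2$. Set
\[
\tau=\frac1{2hL},\quad N=2h,\quad \eta_1=\frac{c_1}{(hL)^3},\quad \eta_0=\frac{\eta_1}{4N^2},\quad \beta=\frac{c_2\eta_0}{h\delta\sqrt L}.
\]
Let $\pi_j(w)=e^{\beta(w_j-b_j)}/\sum_le^{\beta(w_l-b_l)}$ and $\pi_A=\sum_{j\in A}\pi_j$. We shall prove that
\begin{equation}\label{key}
|\E\pi_A(W)-\E\pi_A(Z)|\le\mathsf m+C/n,\qquad\text{where }\ \mathsf m=\E\{\pi_A(1-\pi_A)\}(W).
\end{equation}

Let $\cW_1=\{\pi_A\}$. For $r\ge2$, let $\cW_r$ be the indexed family of products $\pi_{j_1}\cdots\pi_{j_r}$ with $j_1\in A$ and $j_2\notin A$. Its members sum to $\pi_A(1-\pi_A)$. The \emph{children} of $\pi_A$ are the members of $\cW_2$. For $r\ge2$, the children of $f\in\cW_r$ are the functions $f\pi_l$, and they sum to $f$. From $x^T\nabla\pi_j=\beta\sum_l(x_j-x_l)\pi_j\pi_l$, we obtain, for $f\in\cW_r$,
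\begin{equation}\label{child}
x^T\nabla f=\sum_{f'\text{ child of }f}c_{f'}(x)f',\qquad |c_{f'}(x)|\le2\beta r|x|_\infty,
\end{equation}
where the $c_{f'}$ are linear forms. For $r\ge2$, $f$ is log-concave, $|\nabla f|_1\le2\beta rf$, and $\sum_{j,l}|\partial_j\partial_lf|\le C\beta^2r^2f$. All these properties are preserved by $P_B$.

Write $J<I$ if $J$ lies entirely to the left of $I$. For $0\le t\le1$, define
\[
B_I=\sum_{J<I}\Sigma_J,\qquad \Gamma_I=\sum_{J<I\text{ or }J\supsetneq I}C_J,\qquad B_{I,t}=\sum_{J\subsetneq I}\Sigma_J+t\Sigma_I .
\]
Each interval lies in at most $h$ dyadic intervals, so $B_I\le h\Gamma_I$ and $B_{I,t}\le h\Sigma_I$. Let $w_I$ be the sum of the $S_J$ over the maximal dyadic intervals to the right of $I$, plus an independent $N(0,\Gamma_I-B_I/h)$ vector. It is independent of $(V_I,Y_I,G_I)$. Let $w_{I,t}$ be $w_I$ plus an independent $N(0,\Sigma_I-B_{I,t}/h)$ vector. For $\eta\ge0$ and a test function $f$, put
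\[
u_I=P_{(1/h+\eta)B_I}f,\qquad u_{I,t}=P_{(1/h+\eta)(B_I+B_{I,t})}f .
\]

To each $I$ we attach two \emph{legs}, each a path of pairs consisting of a function and a random point:
\[
(u_I,\ w_I+U_{I,\vartheta}),\quad 0\le\vartheta\le\pi/2;\qquad\qquad (u_{I,t},\ w_{I,t}),\quad 0\le t\le1 .
\]
The \emph{route} of $I$ consists of its first leg, the route of $I'$, the route of $I''$, and its second leg. For a singleton it consists of the two legs only. At each junction, the functions agree and the points agree in law. This is clear for a singleton, and otherwise it follows from
\begin{align*}
B_{I'}&=B_I, & B_{I''}&=B_{I'}+B_{I',1}, & B_{I''}+B_{I'',1}&=B_I+B_{I,0},\\
\Gamma_{I'}&=\Gamma_I+C_I, & \Gamma_{I''}&=\Gamma_{I'}+\Sigma_{I'}, & \Gamma_{I''}+\Sigma_{I''}&=\Gamma_I+\Sigma_I .
\end{align*}
For $J\subseteq I$ we also have $B_J-B_I\le h(\Gamma_J-\Gamma_I)$. Hence every point on the route of $I$ can be realized as $w_I$ plus an independent vector, and the junctions still match conditionally on $w_I$. The route of $\{1,\dots,n\}$ starts at $(f,W)$.

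For $f\in\cW_r$, define
\begin{align*}
\mathsf a_I(f)&=\sum_{s\in\{0,\tau\}}\int_0^{\pi/2}\E\Big|\partial_\vartheta\E\{u_I(w_I+U_{I,\vartheta})^{1+s}\mid w_I\}\Big|\,d\vartheta,\\
\mathsf e_I(f)&=\int_0^1\E\,\cN_{\Sigma_I}(u_{I,t})(w_{I,t})\,dt .
\end{align*}
When $r=1$, we keep only $s=0$ and do not use $\mathsf e_I$. Let $\cA_r$ and $\cE_r$ be the sums of these quantities over all $I$ and all $f\in\cW_r$. In Steps 2 and 3, $\eta_0\le\eta\le\eta_1$.

\medskip\noindent\textbf{Step 2: The second legs.}
The heat equation gives, with $u=u_{I,t}$,
\begin{equation}\label{heat}
\frac{d}{dt}\E\,u(w_{I,t})^{1+s}=\frac{1+s}2\,\E\Big[u^s\Big\{\eta\Delta_{\Sigma_I}u-\frac sh\,\frac{|\nabla u|_{\Sigma_I}^2}u\Big\}\Big](w_{I,t}).
\end{equation}
The same identity holds conditionally on the base point $w_J$ of any $J\supseteq I$.

Let $2\le r\le h$ and $s=\tau$. Since $\tau/h\ge2\eta$, the right side of (\ref{heat}) is at most $-(\eta/2)\E\{u^\tau\cN_{\Sigma_I}(u)\}$. The entries of $\Sigma_I$ are at most $2n\delta^2$ in absolute value, so $\cN_{\Sigma_I}(u)\le Cnu$. Considering separately $u\ge e^{-1/\tau}$ and $u<e^{-1/\tau}$, we get
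\[
\cN_{\Sigma_I}(u)\le e\,u^\tau\cN_{\Sigma_I}(u)+Cn(pn)^{-2h}.
\]
There are at most $2np^h$ pairs $(I,f)$. Follow the sum over $f\in\cW_r$ of the expected $(1+\tau)$th powers along the whole route. It starts at or below $\mathsf m$, remains nonnegative, and changes by at most $\cA_r$ on the first legs. Therefore
\begin{equation}\label{energy}
\eta\,\cE_r\le C(\mathsf m+\cA_r+1/n),\qquad 2\le r\le h .
\end{equation}

\medskip\noindent\textbf{Step 3: The first legs.}
Fix $r<h$, $I$, $\vartheta$ and $t$, and condition on $w_I$. For $f'\in\cW_{r+1}$, let $u'_I$ be the corresponding smoothed function. Apply Lemma \ref{affine} to $u'_I(w_I+\cdot)$, with
\[
U=U_{I,\vartheta},\qquad \Sigma=\Sigma_I,\qquad \tilde\Sigma=\Sigma_I+\eta B_{I,t}.
\]
Its hypotheses hold by Lemma \ref{mgf}, since $2\beta h\delta\le1/(10h)$ and $\eta h\le1$. Write $y_{f'}=u'_I(w_I+U)$, and let $\bar y_{f'}$, $l_{f'}$ and $Q_{f'}$ be the quantities $\bar u$, $l(U)$ and $Q$ of that lemma.

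We have $P_{\tilde\Sigma}u'_I=P_{\Sigma_I-B_{I,t}/h}\,u'_{I,t}$. By (\ref{convex}), the first term of $Q_{f'}$ thus has mean at most $\E\,\cN_{\Sigma_I}(u'_{I,t})(w_{I,t})$. The second term compares the conditional means, given $w_I$, at two positions on the route of $I$. It is bounded by the total variation of that conditional mean along the route. Using (\ref{heat}) with $s=0$ and $|\Delta_\Sigma u|\le\cN_\Sigma(u)$, we obtain
\begin{equation}\label{Q}
\int_0^1\E Q_{f'}\,dt\le\mathsf e_I(f')+\sum_{J\subseteq I}\{\mathsf a_J(f')+\eta\,\mathsf e_J(f')\}.
\end{equation}

For $f\in\cW_r$, put $y=u_I(w_I+U)$. By (\ref{child}),
\[
\partial_\vartheta y^{1+s}=(1+s)\sum_{f'}c_{f'}(\dot U)\,y^sy_{f'},
\]
where the sum is over the children of $f$. We approximate $y^sy_{f'}$ by an affine function $\tilde l_{f'}$ of $U$. For $s=0$, take $\tilde l_{f'}=l_{f'}$. For $s=\tau$ and $r\ge2$, we have $y=\sum y_{f'}\le1$ and $\bar y:=\sum\bar y_{f'}\le1$. We claim that
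\begin{equation}\label{taylor}
\sum_{f'}\big|y^\tau y_{f'}-\bar y^\tau y_{f'}-\tau\bar y^{\tau-1}\bar y_{f'}(y-\bar y)\big|\le CH,\qquad
H:=\sum_{f'}\big(\sqrt{y_{f'}}-\sqrt{\bar y_{f'}}\big)^2 .
\end{equation}
If $y/\bar y\notin[1/4,4]$, the left side is at most $2\max(y,\bar y)\le8H$. Otherwise, write the summand as the absolute value of
\[
(y_{f'}-\bar y_{f'})(y^\tau-\bar y^\tau)+\bar y_{f'}\{y^\tau-\bar y^\tau-\tau\bar y^{\tau-1}(y-\bar y)\}.
\]
The sum is then at most $C(\sum|y_{f'}-\bar y_{f'}|)^2/\bar y\le CH$, which proves (\ref{taylor}). In this case we take
\[
\tilde l_{f'}=\bar y^\tau l_{f'}+\tau\bar y^{\tau-1}\bar y_{f'}\Big(\sum_{f''}l_{f''}-\bar y\Big),
\]
where $f''$ also runs over the children of $f$.

Let $\Xi=\sum_{f\in\cW_r}\sum_{f'}|y^sy_{f'}-\tilde l_{f'}|$. Lemma \ref{affine} and (\ref{taylor}) show that, conditionally on $w_I$,
\[
\E\,\Xi\le C\sum_{f'\in\cW_{r+1}}Q_{f'},\qquad \|\Xi\|_2\le C .
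\]
By (\ref{orth}), the affine functions contribute nothing to the derivative. Also, $|\dot U|_\infty\le\delta+|G_I|_\infty$ and $\|(|G_I|_\infty-C\delta\sqrt L)_+\|_2\le\delta n^{-2}$. Hence, still conditionally,
\[
\sum_{f\in\cW_r}|\partial_\vartheta\E y^{1+s}|\le4\beta h\,\E(|\dot U|_\infty\Xi)\le C\beta h\delta\Big(\sqrt L\sum_{f'\in\cW_{r+1}}Q_{f'}+n^{-2}\Big).
\]
Take expectations, integrate over $t$ and $\vartheta$, and sum over $I$. By (\ref{Q}), (\ref{energy}) and the choice of $\beta$,
\[
\cA_r\le C\beta h\delta\sqrt L\,(\cE_{r+1}+h\cA_{r+1})+C/n\le\tfrac18(\mathsf m+\cA_{r+1})+C/n .
\]
Directly from (\ref{child}), $\cA_h\le Cn\beta h\delta\sqrt L\le Cn$. Since $8^{h-1}=n^3$, iteration gives
\begin{equation}\label{A1}
\cA_1\le\mathsf m/7+C/n\qquad\text{for }\eta_0\le\eta\le\eta_1 .
\end{equation}

\medskip\noindent\textbf{Step 4: Extrapolation to $\eta=0$.}
Take $f=\pi_A$, and put
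\[
\mathcal R(\eta)=\sum_I\big\{\E u_I(w_I+U_{I,0})-\E u_I(w_I+U_{I,\pi/2})\big\}.
\]
Then $|\mathcal R(\eta)|\le\cA_1$. At $\eta=0$, the second legs preserve expectations, and the route ends with expectation $\E\pi_A(Z)$. Thus $\mathcal R(0)=\E\pi_A(W)-\E\pi_A(Z)$.

The laws of the points do not depend on $\eta$, while
\[
u_I(w)=\E\,\pi_A\big(w+\sqrt{1+h\eta}\,(B_I/h)^{1/2}z\big),\qquad z\sim N(0,I).
\]
Furthermore, $\pi_A(w)$ is the probability that $w_j-b_j+\mathfrak g_j/\beta$ is largest at an index in $A$, where the $\mathfrak g_j$ are independent standard Gumbel variables. Given the $\mathfrak g_j$, this event for $\sqrt{1+h\eta}\,z$ is a union of at most $p$ disjoint polyhedra, each with at most $p$ facets. Lemma \ref{dilate} therefore gives $|\mathcal R^{(N)}(\eta)|\le4n(ChN^3L^3)^N$ for $\eta\ge0$.

Let $\mathcal T$ be the Taylor polynomial of $\mathcal R$ at zero, of degree $N-1$. For small $c_1$, we have on $[0,\eta_1]$
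\[
|\mathcal R-\mathcal T|\le4n(ChN^2L^3\eta_1)^N\le4ne^{-N}\le1/n .
\]
Markov's inequality for polynomials gives $\max|\mathcal T'|\le2N^2\eta_1^{-1}\max|\mathcal T|$ on that interval. As $\eta_0=\eta_1/(4N^2)$, it follows that $\max_{[0,\eta_1]}|\mathcal T|\le2\max_{[\eta_0,\eta_1]}|\mathcal T|$. Together with (\ref{A1}), this proves (\ref{key}).

By (\ref{key}), $\E\pi_A(W)^2\le\E\pi_A(Z)+C/n$. Put $\epsilon_0=L/\beta\le C\delta h^6L^{9/2}$. We have $\pi_A\ge1-1/n$ where $D>\epsilon_0$, and $\pi_A\le1/n$ where $D\le-\epsilon_0$. Hence
\[
\P\{D(W)>\epsilon_0\}\le\P\{D(Z)>-\epsilon_0\}+C/n .
\]
Shifting the $b_j$ for $j\in A$, and exchanging $A$ with its complement, proves the theorem in the bounded case.

\medskip\noindent\textbf{Step 5: Truncation.}
We may assume that $\Lambda(\delta)\le1$. Put
\[
\bar Y_I=\Pi_I\big(Y_I\mathbf 1\{|Y_I|_\infty\le\delta\}\big),\qquad \bar W=\sum_I\bar Y_I .
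\]
Then $\Pi_I\bar W=\bar Y_I$ and $|\bar Y_I|_\infty\le4\delta$, so the bounded case applies to $\bar W$. Since $W-\bar W=\sum_I\Pi_I(Y_I\mathbf 1\{|Y_I|_\infty>\delta\})$ is an orthogonal sum,
\[
\E|W-\bar W|_\infty\le4\delta\Lambda(\delta),\qquad \max_j\Var(W_j-\bar W_j)\le\delta^2 .
\]
Let $(Z,\bar Z)$ be centered Gaussian with the covariance of $(W,\bar W)$. Then
\[
\P(|W-\bar W|_\infty>\delta)\le4\Lambda(\delta),\qquad \P(|Z-\bar Z|_\infty>2\delta\sqrt L)\le2/n .
\]
Because $D$ is $2$-Lipschitz in the maximum norm, the theorem follows. \qed

\subsection{Proofs of Theorem \ref{upper} and Corollary \ref{rect}}
Take $\xi_1=\mathcal F_1$ and $\xi_i=\varepsilon_i$ for $i\ge2$, continuing up to the first power of two that is at least $n$. Put $n_I=|I|$ if $1\notin I$, and $n_I=n$ otherwise. Then $n_I\le n$. The next lemma does not use stationarity.

\begin{lemma}\label{defect}
Let $W=\sum_{t=1}^nc_t(\x_t-\E\x_t)$, with $|c_t|\le\sqrt2$. For $q\ge2$,
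\[
\|Y_{Ij}\|_q\le C\sqrt{q\,n_I}\;r_{n_I}(\alpha)\,\Psi_{q,\alpha},\qquad
\||Y_I|_\infty\|_q\le C_q\sqrt{L\,n_I}\;r_{n_I}(\alpha)\,\||\x_\cdot|_\infty\|_{q,\alpha}.
\]
\end{lemma}

\begin{proof}
Abbreviate $\Theta_m=\Theta_{m,q,j}$. Monotonicity and telescoping give
\begin{equation}\label{tel}
\sum_{m\ge0}(\Theta_m-\Theta_{m+n})^2\le\sum_{m<n}\Theta_m^2+n\Theta_n^2\le2\sum_{m<n}\Theta_m^2 .
\end{equation}
Suppose that $|I|\ge2$, and let $v=\max I'$. The operator $\Pi_I$ annihilates functions of $\mathcal F_v$, and also functions of $(\varepsilon_i)_{i>v}$. Let $W_+$ be the part of the sum with $t>v$. Then
\[
Y_I=\Pi_I\sum_{i\le v}d_i,\qquad d_i=\E(W_+\mid\varepsilon_l,\ l\ge i)-\E(W_+\mid\varepsilon_l,\ l>i).
\]
The $d_i$ are martingale differences in reverse order. Each is a conditional expectation of the change in $W_+$ caused by resampling $\varepsilon_i$. Hence $\|d_{ij}\|_q\le\sqrt2(\Theta_m-\Theta_{m+n})$, where $m=v+1-i$. If $1\notin I$, then $\Pi_I$ also annihilates the terms with $i<\min I$. By (F6) and (\ref{tel}),
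\[
\|Y_{Ij}\|_q^2\le Cq\sum_{m<n_I}\Theta_m^2\le Cq\,n_I\,r_{n_I}(\alpha)^2\,\Psi_{q,\alpha}^2 .
\]
For a singleton other than $\{1\}$, the same coupling gives $\|Y_{Ij}\|_q\le\sqrt2\,\Theta_0$. For $I=\{1\}$, write $Y_I=\sum_{i\le1}\{\E(W\mid\mathcal F_i)-\E(W\mid\mathcal F_{i-1})\}$ and use (\ref{tel}) again. The second assertion has the same proof, with the vector inequality in (F6).
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Stack the vectors as $T=(T_0,\dots,T_{K-1})$, and let $Y_I$ now denote the components of $T$. For $q\ge2$, put $\mathsf M_q^q=\sum_I\E|Y_I|_\infty^q$.

\emph{Reduction to differences of maxima.}
Consider the linear forms $\sum_{i\in J}\pm T_{ij_i}$, for $J\subseteq\{0,\dots,K-1\}$ with $|J|=k$ and all choices of indices and signs. Let $A$ consist of the forms with $0\in J$, and take $b=0$. The maximum over $A$ is $|T_0|_\infty$ plus the $k-1$ largest of the other maxima. The maximum over its complement is the sum of the $k$ largest. Thus
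\[
D=|T_0|_\infty-\hat c .
\]
Similarly, $\hat c$ is itself a difference of maxima, obtained by comparing subsets of $\{1,\dots,K-1\}$ of sizes $k$ and $k-1$. In each case there are at most $2(2pK)^K$ forms, and their dyadic components are bounded by $K|Y_I|_\infty$. Theorem \ref{gauss}, applied with $K\delta$, compares both statistics with their versions for a Gaussian vector $G$ having the covariance of $T$. The resulting parameters satisfy
\[
\epsilon\le C\delta K^{11/2}L^{9/2}\log^6n,\qquad \rho\le C\{(\mathsf M_q/\delta)^q+1/n\}.
\]

\emph{Reduction to independent Gaussian vectors.}
The stationary martingale differences $\mathbf d_t=\sum_{i\ge t}\{\E(\x_i\mid\mathcal F_t)-\E(\x_i\mid\mathcal F_{t-1})\}$ have covariance $\Omega$. By Wu (2007, Theorem 1), for $m\le n$,
\[
\Big\|\sum_{t=1}^m(x_{tj}-\mu_j-d_{tj})\Big\|_2^2\le C\sum_{l=1}^m\Theta_{l,2,j}^2\le Cn\,r_n(\alpha)^2\,\Psi_{2,\alpha}^2 .
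\]
Let $T_i'=n^{-1/2}\sum_tc_{it}\mathbf d_t$. These vectors are uncorrelated, and each has covariance $\Omega$. The weights $c_{i\cdot}$ have total variation at most $CK$, so summation by parts gives $\|T_{ij}-T'_{ij}\|_2\le CKr_n(\alpha)\Psi_{2,\alpha}$. Take a centered Gaussian pair $(G,Z)$ with the covariance of $(T,T')$. Then $Z_0,\dots,Z_{K-1}$ are i.i.d.\ $N(0,\Omega)$, and
\[
|G-Z|_\infty\le CK\sqrt L\,r_n(\alpha)\Psi_{2,\alpha}
\]
with probability at least $1-2/n$.

Let $c^Z$ be the $k$th largest of $|Z_1|_\infty,\dots,|Z_{K-1}|_\infty$. By (F5) and independence, $|Z_0|_\infty-c^Z$ has density at most $C\sqrt L/\sigma$. By (F5) and a union bound, $c^Z$ has density at most $CK\sqrt L/\sigma$. Therefore the Kolmogorov distances between $|T_0|_\infty-\hat c$ and $|Z_0|_\infty-c^Z$, and between $\hat c$ and $c^Z$, are at most
\begin{equation}\label{total}
C\Big\{\frac\delta\sigma K^{13/2}L^5\log^6n+\Big(\frac{\mathsf M_q}\delta\Big)^q+\frac{K^2L\,r_n(\alpha)\Psi_{2,\alpha}}\sigma\Big\}.
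\end{equation}
The term $1/n$ has been absorbed, because $\sigma\le\Psi_{2,\alpha}$ and $r_n(\alpha)\ge n^{-1/2}$.

By exchangeability, $\P(|Z_0|_\infty>c^Z)=k/K=a$. Also, $F(c^Z)$ has the beta distribution with parameters $K-k$ and $k$. Its mean is $1-a$ and its variance is at most $1/K$. The function $|F(\cdot)-(1-a)|$ has total variation one. Hence (\ref{main}) holds with (\ref{total}) in place of $e_n$.

\emph{Choice of $\delta$.}
For (i), take $q=L$ and $\delta=C\sqrt L\,r_n(\alpha)\Psi_{L,\alpha}$ with $C$ large. There are at most $4n$ intervals and $Kp$ coordinates. Lemma \ref{defect} gives $(\mathsf M_q/\delta)^q\le4nKp\,e^{-3L}\le4/n$, which proves (i).

For (ii), summing over the generations gives
\[
\sum_I\{n_I\,r_{n_I}(\alpha)^2\}^{q/2}\le C_{q,\alpha}\,n^{\max(1,\,q/2-\alpha q)}\log n .
\]
By Lemma \ref{defect},
\[
\mathsf M_q\le C_{q,\alpha}(K\log n)^{1/q}\sqrt L\,\||\x_\cdot|_\infty\|_{q,\alpha}\,n^{-\min(\alpha,\,1/2-1/q)} .
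\]
Balance the first two terms of (\ref{total}). The third term is at most $C_\alpha$ times the expression in braces in (ii), which we may assume is less than one. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{rect}]
Apply Theorem \ref{gauss} to $\sqrt n(\bar\x,-\bar\x,0)$. Let $A$ index the first $2p$ coordinates, and let $b$ encode the endpoints of $R$, so that membership in $R$ is the event $D\le0$. Infinite or open endpoints follow by taking limits. Choose $\delta$ as in part (i) above, and use (F5).
\end{proof}

\subsection{Proof of Theorem \ref{lower}}
Let the $\varepsilon_t$ be standard normal, and let $\P_{m,\theta}$ be the law of
\[
x_t=\varepsilon_t+\frac\theta m\sum_{l=1}^m\varepsilon_{t-l}.
\]
If $0\le\theta\le\min\{1,2(m+1)^{-\alpha}\}$, then $\Psi_{q,\alpha}\le2\sqrt{2q}$ and $\Omega=(1+\theta)^2$. Thus $\P_{m,\theta}\in\mathcal M_\alpha$. The variance is $1+\theta^2/m$. The autocovariance at lag $l$ is $\theta/m+\theta^2(m-l)/m^2$ for $1\le l\le m$, and zero for $l>m$. We also use a consequence of Pinsker's inequality: if $B\ge I$, the total variation distance between $N(0,B)$ and $N(0,B+E)$ is at most $C|E|_F$.

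(i) Take $m=n$ and $\theta=n^{-\alpha}$. The covariance of the sample is $I+\theta\mathbf 1\mathbf 1^T/n+E$, where $|E|_F\le\theta/\sqrt n+\theta^2=o(\theta)$. Put $X=\sqrt n\,\bar x$. The density of $N(0,I+\theta\mathbf 1\mathbf 1^T/n)$ relative to $\P_0$ is $1+\theta(X^2-1)/2$, up to an error $O(\theta^2)$ in $L^1(\P_0)$. Efficiency and the Cauchy--Schwarz inequality give
\[
\P_{n,\theta}(0\in\mathcal C_n)-\P_0(0\in\mathcal C_n)=\frac\theta2\,\E_0\big[(X^2-1)\mathbf 1\{|X|\le z\}\big]+o(\theta)=-\theta z\varphi_1(z)+o(\theta).
\]
Both laws have mean zero and belong to $\mathcal M_\alpha$. One of the two coverage errors is therefore at least $\theta z\varphi_1(z)/2-o(\theta)$.

(ii) Take $m=\lceil n^{1/(2\alpha+1)}\rceil$ and $\theta=c_0m^{-\alpha}$. The covariance of the sample is $I+E$, where $|E|_F^2\le12n\theta^2/m\le12c_0^2$. For small $c_0$, the sample laws under $\P_{m,\theta}$ and $\P_0$ are within total variation distance $1/2$. For large $n$ we have $m\le n/2$, so $\Var(\sqrt n\,\bar x)\ge1+\theta$ under $\P_{m,\theta}$. The two values of $\P(\sqrt n|\bar x|\le1)$ thus differ by at least $c\theta$. Le Cam's two-point argument completes the proof. \qed

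\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Bong, H., Kuchibhotla, A. K. and Rinaldo, A. (2023). Dual induction CLT for high-dimensional $m$-dependent data. arXiv:2306.14299.

Chang, J., Chen, X. and Wu, M. (2024). Central limit theorems for high dimensional dependent data. \emph{Bernoulli} 30, 712--742.

Chen, C.-F., Garza-Vargas, J., Tropp, J. A. and van Handel, R. (2024). A new approach to strong convergence. arXiv:2405.16026.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2786--2819.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2309--2352.

Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

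De, A., Nadimpalli, S. and Servedio, R. A. (2023). Gaussian approximation of convex sets by intersections of halfspaces. arXiv:2311.08575.

Dwass, M. (1957). Modified randomization tests for nonparametric hypotheses. \emph{Ann. Math. Statist.} 28, 181--187.

Gao, Z. and Zhang, W. (2026). Cubic-root Gaussian approximation under unrestricted covariance. arXiv:2608.30221.

Han, Y. and Tsay, R. S. (2017). High-dimensional linear regression for dependent data with applications to nowcasting. arXiv:1706.07899.

Jansson, M. (2004). The error in rejection probability of simple autocorrelation robust tests. \emph{Econometrica} 72, 937--946.

Jirak, M. (2026). Optimal nonuniform Berry--Esseen bound with sharp weak dependence. arXiv:2612.00524.

Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

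Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 307--358.

Maurey, B. (1991). Some deviation inequalities. \emph{Geom. Funct. Anal.} 1, 188--197.

M\"uller, U. K. (2007). A theory of robust long-run variance estimation. \emph{J. Econometrics} 141, 1331--1352.

Nazarov, F. (2003). On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. \emph{Lecture Notes in Math.} 1807, 169--187.

Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1679--1706.

Samarov, A. M. (1977). Lower bound for the risk of spectral density estimates. \emph{Problems Inform. Transmission} 13.

Subba Rao, S. (2018). Orthogonal samples for estimators in time series. \emph{J. Time Series Anal.} 39, 313--337.

Tsirelson, B. (2008). Moderate deviations for random fields and random complex zeroes. arXiv:0801.1050.

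Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.

Wu, W. B. (2007). Strong invariance principles for dependent random variables. \emph{Ann. Probab.} 35, 2294--2320.

Wu, W. B. and Wu, Y. N. (2016). Performance bounds for parameter estimates of high-dimensional linear models with correlated errors. \emph{Electron. J. Stat.} 10, 352--379.

Zhang, D. and Wu, W. B. (2017). Gaussian approximation for high dimensional time series. \emph{Ann. Statist.} 45, 1895--1919.

Zhang, X. and Cheng, G. (2018). Gaussian approximation for high dimensional vector under physical dependence. \emph{Bernoulli} 24, 2640--2675.

\endgroup
\end{document}
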